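\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newcommand{\mm}{\overline{\mathcal M}}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\begin{document}
\title{\textbf{The Pluricanonical Maps of the Moduli Space\\ of Curves of Genus $23$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Harris, Mumford and Eisenbud showed that the moduli space $\mm_g$ of complex stable curves is of general type for $g\geq24$, and that $\kappa(\mm_{23})\geq1$ (see \cite{HM}, \cite{EH}). Farkas \cite{F1} obtained $\kappa(\mm_{23})\geq2$ by comparing three Brill--Noether divisors. Farkas, Jensen and Payne \cite{FJP} then proved that $\mm_{22}$ and $\mm_{23}$ are of general type. Very recently Farkas \cite{F2} did the same in genus $19$ and $20$, and gave a virtual calculation in genus $21$. In the opposite direction, $\mm_{16}$ is uniruled \cite{FV}.

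So the Kodaira dimension of $\mm_{23}$ is as large as it can be. These theorems do not say in which degrees the pluricanonical forms occur. They concern the $m$-canonical map for $m$ sufficiently large and divisible, and the divisors used to prove them have very large classes. In genus $23$ the $12$-gonal divisor first contributes to $|mK|$ for $m=8398$. The divisor of \cite{FJP}, which is what makes $K$ big, contributes only for $m>10^9$. The theorems of Hacon--McKernan and Takayama \cite{HMc}, \cite{Ta} bound the degree needed for birationality in terms of the dimension, but give no number.

Our main result is an effective version of the theorems of \cite{F1} and \cite{FJP}.

\begin{thm}\label{t23}
The $m$-canonical map of a desingularization of $\mm_{23}$ is birational onto its image for every integer $m\geq2760$.
\end{thm}

Thus the pluricanonical forms of a single degree generate the whole function field well before any of the divisors just mentioned appears. The method works whenever the slope $s_g$ of $\mm_g$ is less than $13/2$.

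\begin{thm}\label{tall}
Suppose that $g\geq10$ and $s_g<13/2$. Then the $m$-canonical map of a desingularization of $\mm_g$ is birational onto its image for every integer
$$m\geq 1+\frac{40-3s_g}{13-2s_g}\; e\log(3g).$$
In particular it is birational in the following ranges:
$$\begin{array}{c|cccc}
g&19&20&22&\geq24\\ \hline
m\geq&1162&1203&23700&1400\log(3g)
\end{array}$$
\end{thm}

The growth is logarithmic in the dimension, and the bound involves only the slope, not the size of a divisor that realizes it. Both features come from the following estimate.

\begin{thm}\label{tdeg}
Let $g\geq10$ and $A=\frac{40}{3}\lambda-\delta$. If $x\in\mm_g$ is very general, then every irreducible subvariety $V\ni x$ of dimension $d\geq1$ satisfies
$$A^d\cdot V\geq\frac{d!}{3^d}\,\mult_xV.$$
If $g=23$, one also has $A^d\cdot V\geq(5/3)^d\mult_xV$.
\end{thm}

We pass from Theorem \ref{tdeg} to pluricanonical forms by cutting down log canonical centres. This is the method of Angehrn and Siu \cite{AS}, in the form that takes multiplicities into account, which is due to Helmke \cite{He}. The new input is Theorem \ref{tdeg}. It is proved by moving $x$ to a point where $3g-3$ branches of the boundary meet. We do not add a genus to the list for which $\mm_g$ is known to be of general type, and we do not expect our constants to be optimal; see Section 6.

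\section{Multicanonical linear systems and degrees of subvarieties}
We write $X=\mm_g$ for the coarse moduli space and $n=3g-3$. As usual $\lambda$ is the Hodge class and $\delta=\delta_0+\cdots+\delta_{[g/2]}$. For $g\geq4$ the variety $X$ has canonical singularities, and
$$K_X=13\lambda-2\delta-\delta_1$$
(cf.\ \cite{HM}). The class $a\lambda-\delta$ is ample for $a>11$ (cf.\ \cite{CH}), so $A$ is ample. The slope $s_g$ is the infimum of $a/\min_ib_i$ over all effective divisors without boundary components whose class is $a\lambda-\sum b_i\delta_i$ with all $b_i>0$.

\begin{prop}\label{KA}
Suppose that $s_g<13/2$, and set
$$r_g=\frac{40/3-s_g}{13-2s_g}.$$
For every rational $u$ with $0<u<1/r_g$, the class $K_X-uA$ is $\mathbb Q$-linearly equivalent to an effective $\mathbb Q$-divisor.
\end{prop}
\begin{proof}
Write $u=(13-2\sigma)/(40/3-\sigma)$ with $\sigma$ rational. Then $s_g<\sigma<13/2$ and $u<1$. Since $\lambda$ is semiample, there is an effective $\mathbb Q$-divisor $D\sim_{\mathbb Q}\sigma\lambda-\sum b_i\delta_i$ without boundary components and with all $b_i\geq1$. Pencils of plane cubic tails sweep out $\Delta_1$, so $\sigma-12b_0+b_1\geq0$. Hence $b_1\geq2$, and
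$$K_X-uA-(2-u)D\sim_{\mathbb Q}(2-u)\sum_i(b_i-1)\delta_i-\delta_1$$
is effective.
\end{proof}

Let $0<\alpha_1\leq\cdots\leq\alpha_n$ be real numbers. We say that a smooth point $x\in X$ \emph{satisfies the bounds} $(\alpha_d)$ if
\begin{equation}\label{bounds}
A^d\cdot V\geq\alpha_d^{\,d}\,\mult_xV
\end{equation}
for all $d\geq 1$ and all irreducible $d$-dimensional subvarieties $V\ni x$. Fix a projective desingularization $\mu:X'\to X$ that is an isomorphism over the smooth locus. The following is proved in Section 3.

\begin{prop}\label{sep}
Suppose that very general points of $X$ satisfy the bounds $(\alpha_d)$. Let $L$ be an integral divisor on $X'$ with $L\sim_{\mathbb Q}t\mu^*A+G$, where $G$ is an effective $\mathbb Q$-divisor and
$$t>\Sigma:=\sum_{d=1}^n\frac{2^{1/d}}{\alpha_d}.$$
Then $|K_{X'}+L|$ defines a birational map.
\end{prop}

Since $K_{X'}-\mu^*K_X$ is effective, Proposition \ref{KA} allows us to take $L=(m-1)K_{X'}$. We conclude:
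\begin{equation}\label{criterion}
|mK_{X'}|\text{ is birational whenever } m-1>r_g\Sigma.
\end{equation}
Sections 4 and 5 supply bounds $(\alpha_d)$ for which $\Sigma$ is small.

\section{Log canonical centres and separation of points}
We need a two-point form of Helmke's induction \cite{He}, and we include its proof. For background see \cite{Ko} and \cite{L}. All local statements in this section are made at smooth points of $X$.

We work with formal products $\fb=\prod\fa_i^{t_i}$, where $t_i\in\mathbb Q_{\geq0}$ and the $\fa_i$ are nonzero ideal sheaves. Each $\fa_i$ comes with an integer $k_i>0$ such that $k_iA$ is Cartier and $\fa_i\otimes\cO(k_iA)$ is globally generated. The \emph{weight} of $\fb$ is $w(\fb)=\sum t_ik_i$. For a prime divisor $E$ over $X$, let $a(E,\fb)$ be its log discrepancy.

Suppose that $\fb$ is log canonical (lc) at $z$. If there are lc centres through $z$, then one of them is contained in all the others (cf.\ \cite{Ka}). We call it $Z_z$. If there are none, we put $Z_z=X$. We say that $\fb$ is \emph{simple} at $z$ if no lc centre other than $Z_z$ passes through $z$.

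For an ideal $\fc$ vanishing at $z$, its \emph{threshold} at $z$ is the largest $t$ for which $\fb\fc^t$ is lc at $z$. We denote the threshold of the maximal ideal $\fm_z$ by $b_z(\fb)$.

We recall the usual tie-breaking. Suppose that $\fb$ is lc at one or two points, with the same minimal centre $Z\neq X$ at each. Fix a log resolution of all the ideals involved. For a small rational $\epsilon>0$, let $\eta$ be the minimum of $\epsilon\ord_E\fb/\ord_E\mathcal I_Z$ over the divisors $E$ on this resolution that have centre $Z$ and $a(E,\fb)=0$. Then $\fb^{1-\epsilon}\mathcal I_Z^{\eta}$ is lc and simple at the given points, with minimal centre $Z$. The weight and the numbers $b_z$ change by $O(\epsilon)$, and a point at which $\fb$ is not lc keeps this property.

\begin{lem}\label{place}
Let $\fb$ be lc and simple at $z$, and suppose that $Z=Z_z$ has positive dimension. Let $\fa$ and $\fc$ be ideals that vanish at $z$ but not along $Z$. Assume that $\fa\cO_{Z,z}$ lies in the integral closure of $\fc^l\cO_{Z,z}$. If $t$ is the threshold of $\fc$, then there is a divisor $E$, whose centre contains $z$, such that
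$$a(E,\fb)=t\ord_E\fc>0\qquad\text{and}\qquad\ord_E\fa\geq l\ord_E\fc.$$
In particular the threshold of $\fa$ is at most $t/l$.
\end{lem}
\begin{proof}
Let $\pi$ be a log resolution of $\fb,\fa,\fc$ over a small neighbourhood of $z$. Let $S$ be the union of the divisors of log discrepancy zero for $\fb$. Each of them dominates $Z$, so $\fa$ and $\fc$ have order zero along it. Let $S'$ be the union of the other divisors of log discrepancy zero for $\fb\fc^t$. By the definition of $t$, the set $S'$ meets $\pi^{-1}(z)$. If $Z=X$, any component of $S'$ that meets this fibre will do.

If $Z\neq X$, then $S$ also meets $\pi^{-1}(z)$. By the connectedness theorem (\cite{Ko}, Theorem 7.4), the set $(S\cup S')\cap\pi^{-1}(z)$ is connected. Hence a component $E$ of $S'$ meets a component $S_0$ of $S$ at a point over $z$. At that point the pull-backs of $\fa$ and $\fc$ are generated by monomials that do not involve the equation of $S_0$.

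Now restrict to the smooth variety $S_0$, which maps to $Z$. Principal ideals on $S_0$ are integrally closed, so the first monomial is divisible by the $l$-th power of the second. This gives $\ord_E\fa\geq l\ord_E\fc$.
\end{proof}

As a consequence, if $\fb$ is lc and simple at $z$ and $d=\dim Z_z\geq1$, then
\begin{equation}\label{deficit}
b_z(\fb)\leq d.
\end{equation}
To see this, let $\fc$ be generated by $d$ functions whose restrictions generate a reduction of $\fm_z\cO_{Z_z,z}$. The zero set of $\fc$ has codimension at most $d$ at $z$, so its threshold is at most $d$. Now apply the lemma with $\fa=\fm_z$ and $l=1$.

\begin{proof}[Proof of Proposition \ref{sep}]
Choose rational numbers $0<\beta_1\leq\cdots\leq\beta_n$ with $\beta_d<2^{-1/d}\alpha_d$ and $\sum1/\beta_d<t$. For $0\leq b\leq n$ put
$$\Phi(b)=\int_0^b\frac{dv}{\beta_{\lceil v\rceil}},$$
so that $\Phi(n)<t$. Let $x\neq y$ be any two smooth points outside $\mu(\operatorname{Supp}G)$ that satisfy the bounds $(\alpha_d)$.

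Given $\fb$, call a point of $\{x,y\}$ \emph{active} if $\fb$ is lc there. Let $b$ be the maximum of $b_z(\fb)$ over the active points. We shall modify $\fb$ repeatedly, always keeping at least one active point and the strict inequality
\begin{equation}\label{potential}
w(\fb)+\Phi(b)<t.
\end{equation}
We start with the trivial product, for which $w=0$ and $b=n$.

\smallskip
\noindent\textbf{Step 1)} \emph{We arrange that the active points have the same minimal centre.} Suppose that both points are active and $Z_x\neq Z_y$. The relations $y\in Z_x$ and $x\in Z_y$ cannot both hold, so we may assume $y\notin Z_x$. Multiply $\fb$ by a small power of $\mathcal I_{Z_x}$. This makes $x$ inactive and changes nothing near $y$.

Let $Z$ be the common minimal centre of the active points. By tie-breaking we may assume that $\fb$ is simple at them. These small changes preserve (\ref{potential}).

\smallskip
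\noindent\textbf{Step 2)} \emph{We cut $Z$ down when $d=\dim Z\geq1$.} By (\ref{bounds}),
$$A^d\cdot Z>\beta_d^{\,d}\sum_{z\text{ active}}\mult_zZ.$$
Take $k$ large and divisible. Counting sections, we find a nonzero section of $\cO_Z(kA)$ that lies in $\fm_z^{k\beta_d}\cO_Z(kA)$ at each active point. Lift it to a section $s$ of $\cO_X(kA)$, and let $\fa=(s)+\mathcal I_Z$. We may assume that $\fa\otimes\cO(kA)$ is globally generated.

Let $\tau$ be the least threshold of $\fa$ at an active point, and put $\fb'=\fb\fa^\tau$. The active points are unchanged, and the weight grows by $k\tau$. Apply Lemma \ref{place} at an active point $z$ with $\fc=\fm_z$. The resulting divisor $E$ shows that
$$b_z(\fb')\leq b_z(\fb)-k\tau\beta_d.$$
By (\ref{deficit}) we have $b\leq d$, and $\Phi$ has slope at least $1/\beta_d$ on $[0,d]$. So $\Phi(b)$ drops by at least $k\tau$, and (\ref{potential}) holds for $\fb'$.

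At an active point where the threshold equals $\tau$, the product $\fb'$ has an lc centre inside $Z\cap\{s=0\}$. We replace $\fb$ by $\fb'$ and return to Step 1. Each round lowers either the number of active points or the dimension of $Z$, and raises neither. The process therefore ends with $\dim Z=0$.

\smallskip
\noindent\textbf{Step 3)} \emph{We produce a section.} Now there is a single active point, say $x$. It is an isolated point of the zero set of the multiplier ideal of $\fb$, and $y$ also belongs to this zero set. Let $\mathcal J$ be the multiplier ideal on $X'$ of $G$ together with the pull-back of $\fb$. The divisor $(t-w(\fb))\mu^*A$ is nef and big, so Nadel's theorem gives
$$H^1\bigl(X',\cO(K_{X'}+L)\otimes\mathcal J\bigr)=0.$$
Hence some section of $K_{X'}+L$ vanishes at $y$ but not at $x$. The map defined by $|K_{X'}+L|$ is thus injective outside a countable union of proper subvarieties, so it is birational.
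\end{proof}

\section{A few inequalities for families of pointed curves}
Consider a family of stable $N$-pointed curves of genus $h$ over a smooth complete curve, with smooth general fibre. To each node $\nu$ of a fibre we attach the number
$$c(\nu)=\begin{cases}
\dfrac{(i-1)(N-i-1)}{N-1}&\text{if }h=0,\\[2mm]
\min\Bigl\{1,\dfrac{3N+4}{36}\Bigr\}&\text{if }h=1,\\[2mm]
1/3&\text{if }h\geq2.
\end{cases}$$
In the first case $i$ and $N-i$ are the numbers of marked points on the two sides of $\nu$. Let $m(\nu)$ be the multiplicity with which $\nu$ contributes to the total boundary class $\delta$, and let $\psi=\psi_1+\cdots+\psi_N$.

\begin{lem}\label{families}
For such a family, $\deg\bigl(\frac{40}{3}\lambda+\psi-\delta\bigr)\geq\sum_\nu c(\nu)m(\nu)$.
\end{lem}
\begin{proof}
We use the standard relations among divisor classes (cf.\ \cite{ACG}, Chapter XVII). If $h=0$, then $\lambda=0$ and $\psi=\sum_i\frac{i(N-i)}{N-1}B_i$. Here $B_i$, for $2\leq i\leq N/2$, is the sum of the boundary divisors of type $(i,N-i)$. So equality holds in this case.

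If $h=1$, then $\delta_{\rm irr}=12\lambda$ and $\psi=N\lambda+\sum_I|I|\delta_{0,I}$, where $|I|\geq2$. The class in question is therefore
$$\frac{3N+4}{36}\,\delta_{\rm irr}+\sum_I(|I|-1)\delta_{0,I}.$$

If $h\geq2$, write $\delta=\delta'+\sum_I\delta_{0,I}$, with $\delta'$ pulled back from $\mm_h$. The class $\psi_j-\sum_{I\ni j}\delta_{0,I}$ is the pull-back of the nef class $\psi_1$ on $\mm_{h,1}$. Hence $\deg\psi\geq2\sum_I\deg\delta_{0,I}$. The slope inequality of Cornalba and Harris \cite{CH} gives
$$\deg\delta'\leq(8+4/h)\deg\lambda\leq10\deg\lambda.$$
So $\frac{40}{3}\deg\lambda-\deg\delta'\geq\frac13\deg\delta'$, and the claim follows.
\end{proof}

Let $\Gamma$ be a connected graph of genus $g$, without loops or multiple edges, with all valences at least $3$ and with no nontrivial automorphism. Let $C_0$ be a stable curve with rational components and dual graph $\Gamma$. Then $C_0$ has no nontrivial automorphism. So $p=[C_0]$ is a smooth point of $X$, and an analytic neighbourhood of $p$ is the base of the universal deformation of $C_0$. For each edge $e$ of $\Gamma$, let $q_e$ be the coordinate that smooths the corresponding node.

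Let $S$ be a set of edges. Consider a connected component of the graph that has all the vertices of $\Gamma$ and edge set $S$. Smoothing the nodes in $S$ turns it into a smooth $N$-pointed curve of genus $h$. Here $h$ is the first Betti number of the component, and $N$ is the number of half-edges at its vertices that do not belong to edges in $S$. The formula above then assigns a number $c(e,S)$ to each $e\in S$. We put
$$c(S)=\sum_{e\in S}c(e,S).$$
Finally, for an irreducible analytic germ $W$ at $p$, let $S(W)$ be the set of edges $e$ such that $q_e$ does not vanish identically on $W$.

\begin{prop}\label{cut}
Let $V\ni p$ be an irreducible subvariety of dimension $d\geq1$. Suppose that $c(S(W))\geq a$ for every analytic branch $W$ of $V$ at $p$. Then there is an effective $\mathbb Q$-cycle $V'$ of dimension $d-1$ with
$$A^{d-1}\cdot V'\leq A^d\cdot V\qquad\text{and}\qquad\mult_pV'\geq a\,\mult_pV.$$
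\end{prop}
\begin{proof}
The general curve parametrized by $V$ is glued from smooth pointed curves according to a fixed graph. The corresponding gluing map is finite. So there is a finite surjection $f:T\to V$, with $T$ a normal projective variety, that is induced by gluing families $\mathcal C_j\to T$ of stable pointed curves with smooth general fibres. We have
$$f^*A=\sum_j\Bigl(\frac{40}{3}\lambda+\psi-\delta\Bigr)(\mathcal C_j/T).$$
Let $B$ be the sum of the pull-backs to $T$ of the boundary divisors for all these families, each taken with the coefficient $c$ of its node. This is an effective $\mathbb Q$-Cartier divisor. Apply Lemma \ref{families} to a general complete intersection curve for the ample class $f^*A$. We obtain
$$(f^*A-B)\cdot(f^*A)^{d-1}\geq0.$$
Thus $V'=f_*B/\deg f$ satisfies the first inequality.

The germ of $T$ at a point over $p$ maps onto a branch $W$ of $V$, and on this germ $B=\sum_{e\in S(W)}c(e,S(W))\operatorname{div}(f^*q_e)$. The local degrees of $f$ over each branch add up to $\deg f$. Hence, near $p$,
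$$V'=\sum_W\sum_{e\in S(W)}c(e,S(W))\operatorname{div}(q_e|_W).$$
Each $q_e$ vanishes at $p$, so the cycle $\operatorname{div}(q_e|_W)$ has multiplicity at least $\mult_pW$ there. Since $\sum_W\mult_pW=\mult_pV$, the second inequality follows.
\end{proof}

\section{The pluricanonical maps of $\mm_{23}$}
We apply Proposition \ref{cut} to two graphs. The first gives bounds that improve with the dimension. The second does better in small dimensions.

\subsection{A trivalent graph}
Let $g\geq10$ and $k=g-4$. Take the prism formed by two $k$-cycles joined by $k$ rungs. On one of the cycles, replace each of the vertices numbered $0$, $1$ and $3$ by a triangle. The result $\Gamma$ is a trivalent graph with $2k+6=2g-2$ vertices, so it has genus $g$.

The three new triangles are the only triangles in $\Gamma$. An automorphism of $\Gamma$ is therefore determined by an automorphism of the prism that preserves the three chosen vertices. The rungs are the edges of the prism that lie on two $4$-cycles, so this automorphism comes from a symmetry of the $k$-gon. The gaps between the chosen vertices have the distinct lengths $1$, $2$ and $k-3$, so the symmetry is trivial.

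\begin{prop}\label{cubic}
The point $p$ defined by this graph satisfies the bounds $\alpha_d=(d!)^{1/d}/3$.
\end{prop}
\begin{proof}
All the numbers $c(e,S)$ are at least $1/3$. This is clear for $h\geq2$, and for $h=0$ it follows from $2\leq i\leq N-2$. A component with $h=1$ and $v$ vertices has $v\geq3$ edges. It therefore has $N=3v-2v\geq3$, which gives $c\geq13/36$.

Since $\Gamma$ is trivalent, the $q_e$ form a full system of coordinates at $p$. A germ $W$ of dimension $d$ thus has $|S(W)|\geq d$, and Proposition \ref{cut} applies with $a=d/3$. We now argue by induction on $d$, the case of dimension $0$ being trivial:
$$A^d\cdot V\geq A^{d-1}\cdot V'\geq\frac{(d-1)!}{3^{d-1}}\mult_pV'\geq\frac{d!}{3^d}\mult_pV.\qedhere$$
\end{proof}

\subsection{A graph of genus $23$ with large valences}
Let $H$ be the $10$-cycle on the vertices $0,\ldots,9$, together with the chords $\{0,2\}$, $\{3,6\}$ and $\{4,8\}$. Its only triangle is $\{0,1,2\}$, and its vertices of valence $2$ are $1,5,7,9$. An automorphism of $H$ must fix $1$. It fixes $0$ and $2$, since their remaining neighbours $9$ and $3$ have different valences. It then fixes $9,3,8,7,4,6,5$ in turn.

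Let $\Gamma$ be the complement of $H$ in the complete graph on ten vertices. It is connected, has no nontrivial automorphism, and has all valences at least $6$. It has $45-13=32$ edges, so its genus is $23$. Let $p\in\mm_{23}$ be any curve with rational components and dual graph $\Gamma$.

\begin{prop}\label{six}
The point $p$ satisfies the bounds $\alpha_d=5/3$.
\end{prop}
\begin{proof}
The Seshadri constant of $A$ at $p$ is a lower bound for $(A^d\cdot V/\mult_pV)^{1/d}$ in every dimension (\cite{L}, Proposition 5.1.9). So it suffices to treat a curve $V\ni p$.

\smallskip
\noindent\emph{1st case: the general point of $V$ has fewer than $32$ nodes.} Then $S=S(W)$ is nonempty for every branch $W$. By Proposition \ref{cut} it is enough to show that $c(S)\geq5/3$. Consider a component that contains an edge of $S$.

If $h=0$, each of its edges has at least five marked points on either side, so $c(e,S)\geq16/9$. If $h=1$, it has $v\geq3$ edges and $N\geq6v-2v\geq12$, so each edge contributes $1$. If $h\geq2$, it has at least five edges because $\Gamma$ has no loops or multiple edges, and each contributes $1/3$.

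\smallskip
\noindent\emph{2nd case: the general point of $V$ has dual graph $\Gamma$.} Since $\Gamma$ has no automorphisms, the gluing map $\prod_v\mm_{0,N_v}\to\mm_{23}$ identifies $\prod_v\mathcal M_{0,N_v}$ with the stratum of $\Gamma$. So $V$ lifts birationally to a curve $\widetilde V$ in the product, with the same multiplicity at the unique point $\widetilde p$ over $p$.

The class $A$ pulls back to the sum of the classes $\psi-\delta$ of the factors. On $\mm_{0,N}$ one has
$$\psi-\delta=\sum_{j=4}^N\pi_j^*\psi_j,$$
where $\pi_j$ keeps the first $j$ points (cf.\ \cite{ACG}, Chapter XVII). The system $|\psi_j|$ defines a morphism $\mm_{0,j}\to\mathbb P^{j-3}$ that is an embedding on $\mathcal M_{0,j}$ (cf.\ \cite{Kap}).

Choose a factor on which $\widetilde V$ is not constant. Order its $N\geq6$ points so that the cross-ratio of the first four varies. Then each of the $N-3$ resulting maps $\widetilde V\to\mathbb P^{j-3}$ is nonconstant. A general hyperplane through the image of $\widetilde p$ gives $\pi_j^*\psi_j\cdot\widetilde V\geq\mult_pV$. Hence $A\cdot V\geq3\mult_pV$.
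\end{proof}

\subsection{Proofs of the theorems}
\begin{proof}[Proof of Theorem \ref{tdeg}]
By Propositions \ref{cubic} and \ref{six}, it suffices to show that bounds $(\alpha_d)$ satisfied by one point $p$ are satisfied by very general points.

Suppose that a pair $(V,x)$ violates (\ref{bounds}). Let $P$ be the Hilbert polynomial of $V$ for a fixed very ample multiple of $A$, and let $F(l)$ be the length of $\cO_{V,x}/\fm_x^l$. Both are eventually polynomial, so only countably many pairs $(P,F)$ occur. For each of them, the set
$$\bigl\{(Y,y)\in\operatorname{Hilb}_P(X)\times X:\ \operatorname{length}(\cO_{Y,y}/\fm_y^l)\geq F(l)\text{ for all }l\bigr\}$$
is closed by semicontinuity. Its image in $X$ is closed and contains $x$.

This image does not contain $p$. Otherwise the $d$-dimensional cycle of some $Y$ would have degree $A^d\cdot V$ and multiplicity at least $\mult_xV$ at $p$, and one of its components would violate (\ref{bounds}) at $p$. So the points that fail the bounds lie in a countable union of proper closed subsets.
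\end{proof}

In the remaining two proofs we use a consequence of Stirling's inequality:
\begin{equation}\label{stirling}
\Bigl(\frac{d!}{2}\Bigr)^{1/d}\geq\frac de\Bigl(\frac{\pi d}{2}\Bigr)^{1/(2d)}\geq\frac1e\Bigl(d+\frac12\log\frac{\pi d}{2}\Bigr).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t23}]
By Theorem \ref{tdeg} we may take $\alpha_d=\max\{5/3,\,(d!)^{1/d}/3\}$. For $d\geq12$, the right-hand side of (\ref{stirling}) exceeds $(d+1.4)/e$. Therefore
$$\Sigma\leq\frac35\sum_{d=1}^{11}2^{1/d}+3e\sum_{d=12}^{66}\frac1{d+1.4}<8.13+3e\log\frac{67.9}{12.9}<21.68.$$
By \cite{FJP}, $\mm_{23}$ carries an effective divisor of slope $470749/72725$. Since $r_g$ increases with $s_g$, this gives
$$r_{23}\leq\frac{1496753}{11781}<127.05.$$
So $r_{23}\Sigma<2755$, and the theorem follows from (\ref{criterion}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{tall}]
Take $\alpha_d=(d!)^{1/d}/3$. The terms $(2/d!)^{1/d}$ with $d\leq4$ add up to less than $4.24$. For $d\geq5$ they are at most $e/(d+1)$, by (\ref{stirling}). As $e\log5.5>4.6$, we get
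$$\frac\Sigma3<4.24+e\log\frac{n+1.5}{5.5}<e\log(3g).$$
Since $3r_g=(40-3s_g)/(13-2s_g)$, the first statement follows from (\ref{criterion}).

For the table we insert the known bounds on the slope:
$$\begin{array}{c|cccc}
g&19&20&22&\geq24\\ \hline
s_g\leq&845/132&146939/22946&17121/2636&162/25\\
3r_g\leq&2745/26&477023/4420&54077/26&514
\end{array}$$
The first two are in \cite{F2}, and the third is in \cite{FJP}. The last comes from \cite{EH}. There the Brill--Noether divisors have slope $6+12/(g+1)$ when $g+1$ is composite. In the remaining cases $g=2k\geq28$, and the Gieseker--Petri divisor has slope $6+(7k+1)/(k(k+1))$.
\end{proof}

\section{The slope and the small plurigenera of $\mm_{23}$}
The optimal form of Theorem \ref{t23} would give the least $m$ for which $\mm_{23}$ has an $m$-canonical form, and the least $m$ for which these forms define a birational map. We do not determine either number. In particular, we do not decide whether the geometric genus of $\mm_{23}$ is positive. Nadel vanishing cannot answer that question in the way we use it, because it needs $(m-1)K$ to be big.

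Most of the size of our constant comes from the estimate $r_{23}<127.05$. This estimate is large because the slope found in \cite{FJP} is so close to $13/2$. The factor $21.68$ does not depend on any effective divisor, so every better bound for $s_{23}$ lowers the constant at once. For example, a divisor of slope $6.4$ would give birationality for all $m\geq753$.

For large genus, Bakker and Grushevsky \cite{BG} proved that $s_g\to0$. Since $40e/13<9$, Theorem \ref{tall} then applies to all $m\geq9\log g$ once $g$ is large enough.

\end{document}
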